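\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Residues and traces of noncommutative rational functions}
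\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a noncommutative rational function whose trace vanishes on matrices of all sizes is a sum of commutators of rational functions. This follows from a partial fraction decomposition, which gives a basis of the free skew field modulo commutators. In characteristic zero, we also extend Voiculescu's description of cyclic gradients to rational functions, where the only new terms are logarithmic derivatives of determinants. Finally, for every finitely generated quasi-free algebra, we show that the Chern characters of $K_0$ and $K_1$ span a finite dimensional space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F = k\langle x_1,\ldots,x_s\rangle$ be the free algebra over an algebraically closed field $k$%
\footnote{The characteristic is arbitrary unless stated otherwise. In Section \ref{sec_chern}, $k$ may be any field.}.
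For a word $w$, put $\partial_i w := \sum_{w = u x_i v} vu$. These cyclic derivatives, introduced in \cite{RSS80}, give the gradient of the function $X \mapsto \tr f(X)$ on tuples of $n \times n$ matrices, for all $n$ at once. In characteristic zero, Voiculescu \cite{Voi00} (see also \cite{Kon93}) proved that the sequence
\begin{equation} \label{Voi_seq}
0 \to k \oplus [F,F] \to F \xrightarrow{\ \partial\ } F^s \xrightarrow{\ b\ } F, \qquad b(g_1,\ldots,g_s) := \sum_i\, [g_i,x_i]
\end{equation}
is exact. In particular, a polynomial whose trace vanishes on all matrices is a sum of commutators.

By work of Amitsur \cite{Ami66} and Cohn \cite{Coh06}, $F$ embeds in the \emph{free skew field} $\bD$, whose elements are the noncommutative rational functions. They can be evaluated on Zariski open sets of matrix tuples, and the cyclic derivatives extend to them. Is a rational function with vanishing trace a sum of commutators in $\bD$? And which tuples of rational functions are cyclic gradients? To our knowledge, these questions have been open. The proof of \eqref{Voi_seq} divides by the length of words. Applied to power series expansions, this operation does not preserve rationality.

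The answer involves the irreducible denominators. A square matrix over $F$ is \emph{full} if it is invertible over $\bD$. It is an \emph{atom} if it is full, not invertible over $F$, and not a product of two non-invertible square matrices. Let $\cP$ be a set of atoms containing exactly one with each possible cokernel, up to isomorphism. For $p,p' \in \cP$ of sizes $n,n'$, choose a set $Q(p,p') \subset F^{n\times n'}$ representing a $k$-basis of
\begin{equation*}
F^{n\times n'} \big/ \bigl( p\,F^{n\times n'} + F^{n\times n'} p' \bigr)
\end{equation*}
A \emph{cycle} of length $m \geq 1$ is a sequence $\gamma = (p_1,q_1,\ldots,p_m,q_m)$ with $p_j \in \cP$ and $q_j \in Q(p_j,p_{j+1})$, where $p_{m+1}=p_1$, taken up to rotation. It defines an element
\begin{equation*}
\phi_\gamma \, := \, \tr \bigl( p_1^{-1} q_1\, p_2^{-1} q_2 \cdots p_m^{-1} q_m \bigr) \, \in \, \bD/[\bD,\bD]
\end{equation*}
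For $p \in \cP$, we also define $\partial \log\det p \in \bD^s$ as the tuple of coefficients of the cyclic $1$-form $\tr(p^{-1}dp)$. Our main result is the following (see Theorems \ref{main_thm_1} and \ref{main_thm_2}).

\begin{thm} \label{main_thm_intro}
\begin{enumerate}
\item The cyclic words in $x_1,\ldots,x_s$, together with the elements $\phi_\gamma$, form a basis of $\bD/[\bD,\bD]$.
\item A rational function $f \in \bD$ has trace zero at every tuple of matrices where it is defined if and only if $f = \sum_i [u_i,x_i]$ for some $u_i \in \bD$.
\item Let $k$ have characteristic zero. Then $\partial : \bD \to \bD^s$ has kernel $k \oplus [\bD,\bD]$. A tuple $g \in \bD^s$ satisfies $\sum_i [g_i,x_i] = 0$ if and only if
\begin{equation*}
g \, = \, \partial f + \sum_{p \in \cP} c_p\, \partial\log\det p
\end{equation*}
with $f \in \bD$ and $c_p \in k$ almost all zero. The $c_p$ are determined by $g$.
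\end{enumerate}
\end{thm}

For $s=1$, parts (1) and (3) are the usual partial fraction decomposition and the integration of rational functions. As an application, we extend the tracial Nullstellensatz of Bre\v{s}ar and Klep \cite{BK11} to rational functions (Corollary \ref{nullstellensatz}).

\begin{rem}
The closest earlier results are multiplicative. Cohn \cite{Coh06} described the abelianization of $\bD^\times$ in terms of atoms, and Schofield \cite{Sch85} placed this in a localization sequence for $K$-theory. Helton, Klep and Vol\v{c}i\v{c} \cite{HKV18} related atoms to the zero loci of determinants on matrices. Our proof uses the localization sequence in Hochschild homology, where, unlike in $K$-theory, the extensions between the cokernels of atoms contribute. They account for the $\phi_\gamma$. The Hochschild homology of Leavitt path algebras, which are universal localizations of a different kind, was computed in \cite{AC13}. Logarithms of determinants were studied in an analytic setting in \cite{Pas}.
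\end{rem}

Part (3) says that the periodic cyclic homology of $\bD$ is spanned by the Chern characters of $K_0$ and $K_1$. If one inverts only finitely many atoms, the same proof shows that periodic cyclic homology is finite dimensional, as it is for an affine curve. One expects such finiteness for all smooth algebras in the sense of \cite{KR00}, that is, for all finitely generated quasi-free algebras%
\footnote{We believe that this expectation goes back to Kontsevich.}.
We do not settle this second problem. We prove it for the part coming from $K$-theory (see Theorem \ref{chern_thm}).

\begin{thm} \label{chern_thm_intro}
Let $A$ be a finitely generated quasi-free algebra over a field. As $e$ and $g$ range over the idempotent and the invertible matrices of all sizes over $A$, the classes $\tr(e) \in HH_0(A)$ and $\tr(g^{-1}dg) \in HH_1(A)$ span finite dimensional spaces.
\end{thm}

\begin{rem}
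For group algebras, this can be deduced from Dunwoody's theorem \cite{Dun79} that the group is virtually free. Our proof uses no structure theorem. It shortens matrices by changing the filtration on a module, in the spirit of the squeezing arguments of controlled algebra, and it joins two filtrations by a path of norms as in \cite{GI63}.
\end{rem}

\section{Voiculescu's theorem}

Algebras are unital, modules are right modules, and $\otimes$ means $\otimes_k$. For an algebra $A$, let $\Omega^1 A$ be the kernel of the multiplication $A \otimes A \to A$, with the universal derivation $da := a \otimes 1 - 1 \otimes a$. For a bimodule $M$, put $M_\natural := M/[A,M]$. The $X$-complex of \cite{CQ95b} consists of the maps
\begin{equation*}
d : A \to (\Omega^1A)_\natural, \qquad\qquad b : (\Omega^1A)_\natural \to A, \quad a\,da' \mapsto [a,a']
\end{equation*}
We have $HH_0(A) = \coker b = A_\natural$ and $HH_1(A) = \ker b$. The Connes operator $B : HH_0(A) \to HH_1(A)$ is induced by $d$.

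The algebra $A$ is \emph{quasi-free} if $\Omega^1A$ is a projective bimodule, or equivalently if homomorphisms out of $A$ lift along nilpotent extensions. In this case $A$ is hereditary and $HH_n(A) = 0$ for $n \geq 2$ (see \cite{CQ95a}). Free algebras and path algebras of finite quivers are quasi-free.

The periodic homology $HP_*(C)$ of a mixed complex $(C,b,B)$ is the homology of $(C(\!(u)\!), b+uB)$, where $u$ has degree $-2$. It is $2$-periodic, it is invariant under quasi-isomorphisms, and it takes triangles to long exact sequences.

\begin{lem} \label{two_rows}
If the $b$-homology $H_*$ of $C$ lies in degrees $n$ and $n+1$, then $HP_n(C)$ and $HP_{n+1}(C)$ are the kernel and the cokernel of $B : H_n \to H_{n+1}$.
\end{lem}

\begin{proof}
Since $B$ raises degrees, the canonical truncations $\tau_{\geq n}C$ and $\tau_{\leq n+1}\tau_{\geq n} C$ are mixed complexes, and they are quasi-isomorphic to $C$. So we may assume that $C = C_n \oplus C_{n+1}$. The two groups are then $\ker B/\operatorname{im} b$ and $\ker b/\operatorname{im} B$.
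\end{proof}

Thus, for quasi-free $A$, we have
\begin{equation} \label{HP_X}
HP_0(A) = \ker \bigl( d : A_\natural \to (\Omega^1A)_\natural \bigr), \qquad HP_1(A) = \ker b \,/\, dA
\end{equation}
If $P$ is the image of an idempotent matrix $e$ and $g$ is an invertible matrix, we write $\ch_0(P) := \tr(e)$ and $\ch_1(g) := \tr(g^{-1}dg)$. These are Hochschild classes, and they also define classes in \eqref{HP_X} (see \cite[Chapter 8]{Lod98}).

Let $C_m$ be the cyclic group of order $m$, with generator $\tau$ and norm $N := 1 + \tau + \ldots + \tau^{m-1}$.

\begin{lem} \label{norm_lemma}
Let $M$ be a vector space with a basis of sequences of length $m$, which $C_m$ permutes by rotation. In characteristic zero, $N : M_{C_m} \to M^{C_m}$ is bijective. In characteristic $\ell>0$, its kernel is spanned by the sequences that are $\ell$-fold repetitions of a shorter one.
\end{lem}

\begin{proof}
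Both spaces have bases indexed by the orbits. In these bases $N$ is diagonal, and its entries are the orders of the stabilizers.
\end{proof}

The bimodule $\Omega^1F$ is free on the $dx_i$, so that $(\Omega^1F)_\natural = F^s$, with $df = \sum_i \partial_i f\, dx_i$ and with $b$ as in \eqref{Voi_seq}. We will need Voiculescu's theorem in the following form.

\begin{thm} \label{Voi_thm}
In characteristic zero, $HP_0(F) = k$ and $HP_1(F) = 0$. In characteristic $\ell > 0$, the kernel of $d$ on $F_\natural$ is spanned by the $\ell$-th powers of words, including the empty word.
\end{thm}

\begin{proof}
Identify $w\,dx_i$ with $wx_i$. On words of length $m \geq 1$ we then have $b = 1-\tau$ and $d = N$. Apply Lemma \ref{norm_lemma}.
\end{proof}

\section{The residue sequence}

Throughout this section $A$ is quasi-free. For a set $\Sigma$ of maps between finitely generated projective $A$-modules, let $A \to A_\Sigma$ be the universal homomorphism that makes them invertible (see \cite{Sch85}). The following is standard.

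\begin{lem} \label{loc_lemma}
The algebra $A_\Sigma$ is quasi-free, and $\Omega^1(A_\Sigma) = A_\Sigma \otimes_A \Omega^1A \otimes_A A_\Sigma$.
\end{lem}

\begin{proof}
Let $I$ be a nilpotent ideal in an algebra $R$. A map of finitely generated projective $R$-modules is invertible as soon as it is invertible modulo $I$. Hence the lifts to $R$ of a homomorphism $A_\Sigma \to R/I$ correspond bijectively to the lifts of its restriction to $A$. This proves the first claim. Taking for $R$ a trivial square-zero extension of $A_\Sigma$, we see that derivations from $A$ to an $A_\Sigma$-bimodule extend uniquely to $A_\Sigma$. This proves the second.
\end{proof}

\begin{defn}
A set $\cS$ of finitely presented $A$-modules is \emph{orthogonal} if $\End_A(S) = k$ for all $S \in \cS$, and $\Hom_A(S,S') = 0$ for distinct $S,S' \in \cS$.
\end{defn}

Fix such a set. As $A$ is hereditary, each $S \in \cS$ has a resolution
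\begin{equation*}
P_S \, = \, \bigl[\, P_1(S) \xrightarrow{\ p_S\ } P_0(S) \,\bigr]
\end{equation*}
by finitely generated projectives. Write $A_\cS$ for the localization at the maps $p_S$. For $S,S' \in \cS$, choose a subspace $E(S,S') \subset \Hom_A(P_1(S'),P_0(S))$ that maps isomorphically onto $\Ext^1_A(S',S)$. For $m \geq 1$, put
\begin{equation*}
E^{(m)} \, := \bigoplus_{S_1,\ldots,S_m \in \cS} E(S_1,S_2) \otimes E(S_2,S_3) \otimes \ldots \otimes E(S_m,S_1)
\end{equation*}
The group $C_m$ acts on $E^{(m)}$ by rotation, without signs. We write $k\cS$ for the vector space with basis $\cS$.

Let $\per(A)$ be the dg category of bounded complexes of finitely generated projective $A$-modules. Let $\cT \subset \per(A)$ be the full dg subcategory on the thick subcategory generated by the $P_S$. We denote the Hochschild mixed complex of a dg category by $C(-)$. It is Morita invariant \cite{Kel99}. In particular $C(\per A) \simeq C(A)$, and under this equivalence an endomorphism of a complex goes to the alternating sum of its traces.

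\begin{thm} \label{triangle_thm}
There is a distinguished triangle of mixed complexes
\begin{equation*}
C(\cT) \to C(A) \to C(A_\cS) \to C(\cT)[1]
\end{equation*}
\end{thm}

\begin{proof}
We have $\operatorname{Tor}_i^A(A_\cS,A_\cS) = 0$ for all $i>0$. For $i=1$ this holds for every universal localization \cite[Chapter 4]{Sch85}, and for $i \geq 2$ it holds because $A$ is hereditary. Under this condition, Neeman and Ranicki \cite{NR04} prove that the Verdier quotient of $\per(A)$ by $\cT$ is equivalent to $\per(A_\cS)$ up to direct summands. Keller's localization theorem (\cite{Kel99}, see also \cite[Theorem 5.2]{Kel06}) says that such an exact sequence of dg categories induces a natural triangle of mixed complexes.
\end{proof}

\begin{rem} \label{naturality}
We will use naturality as follows. Let $(A',\cS')$ be a second such pair. Let $\Phi$ be a $k$-linear functor from finitely generated projective $A'$-modules to finitely generated projective $A$-modules, which sends each $p_{S'}$ to some $p_S$. Then $\Phi$ maps $\cT'$ into $\cT$. By the universal property of $A'_{\cS'}$, it also induces a functor $\per(A'_{\cS'}) \to \per(A_\cS)$. Hence it induces a morphism between the two triangles.
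\end{rem}

\begin{prop} \label{HH_T}
The Hochschild homology of $\cT$ lies in degrees $0$ and $-1$, where
\begin{equation*}
HH_0(\cT) = k\cS \oplus \bigoplus_{m \geq 1} (E^{(m)})^{C_m}, \qquad\quad HH_{-1}(\cT) = \bigoplus_{m \geq 1} (E^{(m)})_{C_m}
\end{equation*}
The element $S \in k\cS$ is the class of the identity of $P_S$. On the $m$-th summand, the operator $B : HH_{-1}(\cT) \to HH_0(\cT)$ is $\pm N$.
\end{prop}

\begin{proof}
The complex $\Hom_A(P_{S'},P_S)$ lies in cohomological degrees $-1,0,1$ and computes $\Ext^*_A(S',S)$. Let $\cE \subset \cT$ have the $P_S$ as objects. Its morphisms are the scalar multiples of the identities in degree $0$, and the spaces $E(S,S')$ in degree $1$. There are no morphisms of degree $2$ between these objects, so $\cE$ is a dg subcategory with zero differential. By orthogonality, $\cE \to \cT$ is a quasi-isomorphism on Hom complexes. Its image generates $\cT$, so that $C(\cE) \simeq C(\cT)$.

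The normalized Hochschild complex of $\cE$ is spanned by two kinds of chains
\begin{equation*}
\id\,[q_1|\cdots|q_m] \quad (m \geq 0) \qquad \text{and} \qquad q_1[q_2|\cdots|q_m] \quad (m \geq 1)
\end{equation*}
where the $q_j$ are cyclically composable morphisms of cohomological degree $1$. After the bar shift, an entry inside the bracket has degree zero. So these chains have homological degrees $0$ and $-1$ respectively, and rotation introduces no signs. All products $q_iq_j$ vanish, so only the two outer terms of $b$ survive. Thus $C(\cE)$ is the direct sum of $k\cS$ and, for each $m \geq 1$, a mixed complex with $E^{(m)}$ in degrees $0$ and $-1$, in which $b = \pm(1-\tau)$ and $B = \pm N$.
\end{proof}

We call the connecting map $\pol : (A_\cS)_\natural \to HH_{-1}(\cT)$ the \emph{polar part}. Since $HH_{-1}(A) = 0$, we have an exact sequence
\begin{equation} \label{polar_seq}
A_\natural \to (A_\cS)_\natural \xrightarrow{\ \pol\ } \bigoplus_{m \geq 1} (E^{(m)})_{C_m} \to 0
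\end{equation}
Connecting maps commute with $B$ up to sign. Therefore
\begin{equation} \label{closed_polar}
df = 0 \quad \Longrightarrow \quad N(\pol f) = 0
\end{equation}
We now compute the polar part by reducing to a universal example.

\begin{lem} \label{polar_lemma}
There are constants $c_m \in k^\times$ such that, for all $S_1,\ldots,S_m \in \cS$ and $q_j \in E(S_j,S_{j+1})$, with $S_{m+1} = S_1$, we have
\begin{equation*}
\pol \, \tr\bigl( p_{S_1}^{-1} q_1 \cdots p_{S_m}^{-1} q_m \bigr) \, = \, c_m\, [\, q_1 \otimes \ldots \otimes q_m \,]
\end{equation*}
\end{lem}

\begin{proof}
Let $A'$ be the path algebra with $2m$ indecomposable projectives $P_0^j, P_1^j$, for $j \in \bZ/m$, whose arrows are maps
\begin{equation*}
p_j' : P_1^j \to P_0^j, \qquad\qquad q_j' : P_1^{j+1} \to P_0^j
\end{equation*}
Let $\cS'$ consist of the modules $S_j' := \coker p_j'$. The Hom complex from $P_{S_i'}$ to $P_{S_j'}$ vanishes in degree $-1$. In degree $0$ it is $k^2$ if $i=j$, and zero otherwise. In degree $1$ it has a basis consisting of $p_j'$ if $i=j$, and $q_j'$ if $i = j+1$. Hence $\cS'$ is orthogonal, and the $q_j'$ form a basis of the extension groups between its members.

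The algebra $A'_{\cS'}$ is Morita equivalent to the path algebra of an oriented cycle with $m$ vertices. So the cokernel of $A'_\natural \to (A'_{\cS'})_\natural$ has the basis $\tr(z^n)$, $n \geq 1$, where $z := p_1'^{-1}q_1' \cdots p_m'^{-1}q_m'$. By \eqref{polar_seq}, the polar part maps this cokernel isomorphically onto the space with basis $[(q_1' \otimes \ldots \otimes q_m')^{\otimes n}]$, $n \geq 1$. For $\lambda \in k^\times$, the automorphism of $A'$ that multiplies $q_1'$ by $\lambda$ acts by $\lambda^n$ on the $n$-th vector of either basis, and it commutes with $\pol$. As $k$ is infinite, it follows that
\begin{equation*}
\pol \tr(z) = c_m [q_1' \otimes \ldots \otimes q_m'] \qquad \text{with } c_m \neq 0
\end{equation*}
Now apply Remark \ref{naturality} to the functor given by $p_j' \mapsto p_{S_j}$ and $q_j' \mapsto q_j$.
\end{proof}

In characteristic zero, the summands with $m \geq 1$ disappear in periodic homology.

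\begin{thm} \label{residue_thm}
Suppose that $k$ has characteristic zero. There is an exact sequence
\begin{equation*}
0 \to HP_1(A) \to HP_1(A_\cS) \xrightarrow{\ \res\ } k\cS \to HP_0(A) \to HP_0(A_\cS) \to 0
\end{equation*}
in which $S \in k\cS$ maps to $\ch_0 P_0(S) - \ch_0 P_1(S)$. The map $\res$ can be normalized so that $\res \ch_1(p_S) = S$ whenever $p_S$ is a square matrix.
\end{thm}

\begin{proof}
By Proposition \ref{HH_T} and Lemmas \ref{two_rows} and \ref{norm_lemma}, we have $HP_0(\cT) = k\cS$ and $HP_1(\cT) = 0$. So Theorem \ref{triangle_thm} gives the sequence. The image of $S$ is the alternating trace of the identity of $P_S$.

Consider $A' = k[t]$ with the single module $S' = k[t]/(t)$. As $HP_1(k[t]) = 0$, the connecting map $HP_1(k[t,t^{-1}]) \to kS'$ is injective. The form $t^{-1}dt$ is not exact, so it maps to $cS'$ with $c \neq 0$. Define $\res$, for every pair $(A,\cS)$, as $c^{-1}$ times the connecting map. If $p_S$ is an $n \times n$ matrix, then the functor given by $k[t] \mapsto A^n$ and $t \mapsto p_S$ sends $S'$ to $S$ and $t^{-1}dt$ to $\ch_1(p_S)$. The last claim now follows from Remark \ref{naturality}.
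\end{proof}

\section{An extension of Voiculescu's theorem}

We collect the facts about the free skew field that we need. For (1) and (2), see \cite[\S 7.5]{Coh06} and \cite[\S 3.2, \S 5.8]{Coh06} respectively. Part (3) is proved in \cite{DM17} for linear matrices, and the general case reduces to this by Higman's linearization \cite[\S 5.8]{Coh06}.

\begin{thm} \label{Cohn_thm}
\begin{enumerate}
\item $\bD$ is the universal localization of $F$ at all full matrices.
\item Every non-invertible full matrix is a product of atoms. A nonzero map between the cokernels of two atoms is an isomorphism, and the endomorphism algebra of such a cokernel is finite dimensional.
\item If $p$ is full, then for every sufficiently large $n$ there is $X \in M_n(k)^s$ such that $p(X)$ is invertible.
\end{enumerate}
\end{thm}

Identify each $p \in \cP$ with its cokernel, resolved by $p$. Since $k$ is algebraically closed, (2) shows that $\cP$ is orthogonal. By (1) and (2), we have $\bD = F_\cP$. We take for $E(p,p')$ the span of $Q(p,p')$, so that the cycles of length $m$ index a basis of $(E^{(m)})_{C_m}$.

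By Lemma \ref{loc_lemma}, $(\Omega^1\bD)_\natural = \bD^s$. The cyclic derivatives of $f \in \bD$ are defined by $df = \sum_i \partial_if\,dx_i$. Since $\coker b = \bD_\natural$, we have
\begin{equation} \label{commutators}
[\bD,\bD] \, = \, \sum_i\, [\bD,x_i]
\end{equation}

We next recall how rational functions are evaluated. The algebra $\bD$ is the filtered colimit of the $F_\Sigma$, for finite sets $\Sigma$ of full matrices. Let $U_n(\Sigma) \subset M_n(k)^s$ be the open set where all members of $\Sigma$ are invertible. These sets are closed under direct sums, and they are dense for large $n$ by (3). Each $X \in U_n(\Sigma)$ defines a homomorphism $F_\Sigma \to M_n(k)$. Two lifts of $f \in \bD$ become equal for a larger $\Sigma$, so for large $n$ they have the same values on their common domain. For small $n$, the same follows by passing to $X \oplus \ldots \oplus X$. Thus $f(X)$ is well defined. A nonzero $f$ is invertible in some $F_\Sigma$, so it has nonzero values on a dense set for all large $n$.

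We say that $f$ is \emph{traceless} if $\tr f(X) = 0$ on a dense subset of $M_n(k)^s$ for all large $n$. Then $\tr f(X) = 0$ wherever $f$ is defined, as one sees from a direct sum of many copies of $X$, their number being nonzero in $k$. Commutators are traceless, so the notion makes sense on $\bD_\natural$.

\begin{lem} \label{gradient_lemma}
If $\tr f$ is constant on its domain in $M_n(k)^s$ for all large $n$, then $df = 0$.
\end{lem}

\begin{proof}
Lift $f$ to some $F_\Sigma$. For $X \in U_n(\Sigma)$ and $H \in M_n(k)^s$, evaluation at $X + \epsilon H$ is a homomorphism $F_\Sigma \to M_n(k[\epsilon]/\epsilon^2)$. Its $\epsilon$-coefficient is a derivation, so the trace of that coefficient factors through $(\Omega^1F_\Sigma)_\natural$. Therefore the derivative of $\tr f$ at $X$ in the direction $H$ is $\sum_i \tr(\partial_if(X)H_i)$. By assumption, $\partial_if$ vanishes on $U_n(\Sigma)$ for all large $n$. Hence it is zero in $\bD$.
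\end{proof}

\begin{thm} \label{main_thm_1}
The cyclic words and the elements $\phi_\gamma$ form a basis of $\bD_\natural$. A rational function is traceless if and only if it has the form $\sum_i[u_i,x_i]$ with $u_i \in \bD$.
\end{thm}

\begin{proof}
By Lemma \ref{polar_lemma}, the polar parts of the $\phi_\gamma$ form a basis of $\bigoplus_m (E^{(m)})_{C_m}$. The cyclic words span $F_\natural$, so the listed elements span $\bD_\natural$ by \eqref{polar_seq}. In view of \eqref{commutators}, both assertions will follow if we show that a traceless linear combination
\begin{equation*}
f \, = \, \sum_w a_w\, w + \sum_\gamma a_\gamma\, \phi_\gamma
\end{equation*}
has all its coefficients zero.

We argue by induction on the largest length of a word or cycle with a nonzero coefficient. If only the empty word occurs, then $f$ is a scalar with $nf = 0$ for all large $n$, so $f=0$. In general, Lemma \ref{gradient_lemma} gives $df = 0$, and \eqref{closed_polar} gives $N(\pol f) = 0$.

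Suppose that $k$ has characteristic zero. By Lemma \ref{norm_lemma}, $\pol f = 0$, so that all $a_\gamma$ vanish. As $F^s \to \bD^s$ is injective, $\sum a_w w$ is killed by $d$ already in $F_\natural$. By Theorem \ref{Voi_thm} it is a scalar, and we are done.

Suppose that $k$ has characteristic $\ell>0$. For any $k$-algebra $R$, the map $r \mapsto r^\ell$ is well defined and additive on $R_\natural$, and $\tr(Z^\ell) = (\tr Z)^\ell$ in $R_\natural$ for every square matrix $Z$. Indeed, the mixed terms in each expansion fall into rotation orbits of size $\ell$. By Lemma \ref{norm_lemma}, every cycle occurring in $f$ is an $\ell$-fold repetition $\delta^\ell$ of a cycle $\delta$, and we have $\phi_{\delta^\ell} = \phi_\delta^\ell$. Now $d(r^\ell) = \ell\, r^{\ell-1}dr = 0$ in $(\Omega^1R)_\natural$. Hence $\sum a_w w$ is again killed by $d$, and by Theorem \ref{Voi_thm} every word occurring in $f$ is an $\ell$-th power $v^\ell$. Thus $f = f_1^\ell$ in $\bD_\natural$, where
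\begin{equation*}
f_1 \, := \, \sum_v a_{v^\ell}^{1/\ell}\, v + \sum_\delta a_{\delta^\ell}^{1/\ell}\, \phi_\delta
\end{equation*}
Since $\tr f(X) = (\tr f_1(X))^\ell$ for generic $X$ of large size, $f_1$ is traceless. Its largest length is smaller, so its coefficients vanish by induction.
\end{proof}

\begin{thm} \label{main_thm_2}
Suppose that $k$ has characteristic zero, and let $\cS \subset \cP$ be any subset. Then $HP_0(F_\cS) = k \cdot 1$ is one dimensional, and the forms $\tr(p^{-1}dp)$, for $p \in \cS$, give a basis of $HP_1(F_\cS)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{residue_thm} to $A = F$. The map $k\cS \to HP_0(F)$ is zero because atoms are square matrices. By Theorem \ref{Voi_thm}, the maps $k \to HP_0(F_\cS)$ and $\res : HP_1(F_\cS) \to k\cS$ are therefore bijective. The latter sends $\tr(p^{-1}dp)$ to $p$.
\end{proof}

By \eqref{HP_X}, the case $\cS = \cP$ is part (3) of Theorem \ref{main_thm_intro}. We deduce the Nullstellensatz.

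\begin{cor} \label{nullstellensatz}
Suppose that $k$ has characteristic zero, and let $f_1,\ldots,f_r,g \in \bD$. Assume that $\tr g(X) = 0$ for every $X$ at which these functions are defined and $\tr f_1(X) = \ldots = \tr f_r(X) = 0$. Then $g$ or $1$ lies in $kf_1 + \ldots + kf_r + [\bD,\bD]$.
\end{cor}

\begin{proof}
Let $h_1,\ldots,h_t \in F_\Sigma$ be such that $1,h_1,\ldots,h_t$ are linearly independent in $\bD_\natural$. We claim that the map $T_n := (\tr h_1,\ldots,\tr h_t) : U_n(\Sigma) \to k^t$ is surjective for some $n$.

For large $n$, let $L_n \subset k^t$ be the space of $\lambda$ such that $\sum_j \lambda_j \tr h_j$ is constant on $U_n(\Sigma)$. Direct sums give $L_{nn'} \subset L_n \cap L_{n'}$. Hence an $L_n$ of minimal dimension lies in all the others, and it is zero by Lemma \ref{gradient_lemma} and Theorem \ref{main_thm_2}. For this $n$, the images of the differentials of $T_n$ at the various points span $k^t$. So the map $(X_1,\ldots,X_t) \mapsto \sum_j T_n(X_j)$ has a surjective differential at some point, and its image contains a dense open set $O \subset k^t$. Since $O + O = k^t$, direct sums show that $T_{2tn}$ is surjective. This proves the claim.

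Now assume that $1$ is not in the span of the $f_j$ in $\bD_\natural$, and let $h_1,\ldots,h_t$ represent a basis of this span. Take $\Sigma$ so large that all the elements involved, and their linear relations modulo commutators, lift to $F_\Sigma$. If $1,h_1,\ldots,h_t,g$ were independent, the claim would give a point with all $\tr f_j = 0$ and $\tr g = 1$. So $g = c + \sum_j \lambda_jh_j$ in $\bD_\natural$. Evaluating at a point where all $\tr h_j$ vanish gives $c = 0$.
\end{proof}

\section{The Chern character of a smooth algebra} \label{sec_chern}

Now let $k$ be any field, and let $A$ be a quasi-free algebra generated by a finite dimensional subspace $W$. Write $|a|$ for the least $n$ such that $a \in k + W + \ldots + W^n$, with $|0| = -\infty$.

The surjection of bimodules $A \otimes W \otimes A \to \Omega^1A$, $a' \otimes w \otimes a'' \mapsto a'\,dw\,a''$, has a section. Composing it with $d$, we get a derivation $\nabla : A \to A \otimes W \otimes A$ that lifts $d$. Choose $c \geq 0$ such that each element of $\nabla(W)$ is a sum of terms $a' \otimes w \otimes a''$ with $|a'|+|a''| \leq c$. By the Leibniz rule, for every $a \in A$ we can write
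\begin{equation} \label{nabla_bound}
\nabla a = \sum a' \otimes w \otimes a'' \qquad \text{with} \quad |a'| + 1 + |a''| \leq |a| + c
\end{equation}

\begin{defn}
Given integers $n_1,\ldots,n_r$, put $\nu(\sum_i e_ia_i) := \max_i (n_i + |a_i|)$ on the free module $A^r$. A \emph{norm} on a module $M$ is the pullback of such a function along an injective module map $M \to A^r$.

A \emph{dual basis} of $M$ consists of finitely many nonzero $u_j \in M$ and $\alpha_j \in \Hom_A(M,A)$ such that $y = \sum_j u_j\alpha_j(y)$ for all $y \in M$. It is \emph{adapted} to a norm $\nu$ if
\begin{equation} \label{adapted}
|\alpha_j(y)| \, \leq \, \nu(y) - \nu(u_j) + c \qquad \text{for all } j \text{ and all } y \in M
\end{equation}
\end{defn}

Adding an integer to a norm gives a norm with the same adapted dual bases. The maximum of two norms is a norm, by the diagonal embedding. The point of the next statement is that the constant $c$ depends neither on $M$ nor on $\nu$.

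\begin{prop} \label{adapted_prop}
Every norm on a finitely generated module admits an adapted dual basis.
\end{prop}

\begin{proof}
Let the norm be induced by $M \subset P = A^r$. The filtration of $P$ by $\nu$ is bounded below. So we can choose a $k$-basis $(u_j)$ of $M$, and extend it to a $k$-basis of $P$, such that the norm of any vector is the largest norm of a basis vector occurring in it. Let $\rho : P \to M$ be the coordinate projection. It is $k$-linear and does not increase $\nu$. For $y \in P$ and $a \in A$, put
\begin{equation*}
\kappa(y,a) \, := \, \rho(ya) - \rho(y)a \, \in \, M
\end{equation*}
Then $\nu(\kappa(y,a)) \leq \nu(y) + |a|$, and $\kappa(y,a) = 0$ for $y \in M$. Define
\begin{equation*}
\psi_y : A \otimes W \otimes A \to M \otimes A, \qquad a' \otimes w \otimes a'' \mapsto \kappa(ya',w) \otimes a''
\end{equation*}
This map is linear in $y$, vanishes for $y \in M$, and satisfies $\psi_y(a\xi a') = \psi_{ya}(\xi)a'$.

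Let $\mu : M \otimes A \to M$ be the action. The linear map $A \otimes A \to M$, $a \otimes a' \mapsto \rho(ya)a'$, sends $da$ to $\kappa(y,a)$ and $a'\,dw\,a''$ to $\kappa(ya',w)a''$. As $\nabla$ lifts $d$, it follows that $\mu\psi_y(\nabla a) = \kappa(y,a)$. Now define $\alpha : P \to M \otimes A$ by
\begin{equation*}
\alpha\Bigl( \sum_i e_ia_i \Bigr) \, := \, \sum_i \bigl( \rho(e_i) \otimes a_i + \psi_{e_i}(\nabla a_i) \bigr)
\end{equation*}
Then $\mu\alpha = \rho$, and the Leibniz rule gives $\alpha(ya) = \alpha(y)a + \psi_y(\nabla a)$. Hence the restriction of $\alpha$ to $M$ is an $A$-linear section of $\mu$.

Write $\alpha(y) = \sum_j u_j \otimes \alpha_j(y)$ for $y \in M$. The $\alpha_j$ are $A$-linear, and only finitely many of them are nonzero because $M$ is finitely generated. Discarding the others, we get a dual basis. By \eqref{nabla_bound}, $\alpha(y)$ is a sum of terms $z \otimes a$ with $\nu(z) + |a| \leq \nu(y) + c$. Each $u_j$ occurring in $z$ has $\nu(u_j) \leq \nu(z)$. This proves \eqref{adapted}.
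\end{proof}

\begin{thm} \label{chern_thm}
\begin{enumerate}
\item For every finitely generated projective module $M$, the class $\ch_0(M)$ is represented by an element $a \in A$ with $|a| \leq c$.
\item For every invertible matrix $g$ over $A$, the class $\ch_1(g)$ lies in the finite dimensional space $\Lambda \subset (\Omega^1A)_\natural$ spanned by the forms $a\,da'$ with $|a|+|a'| \leq 2c+1$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), choose a norm on $M$ and an adapted dual basis. Then $M$ is the image of the idempotent matrix $(\alpha_i(u_j))$. By \eqref{adapted}, its diagonal entries satisfy $|\alpha_j(u_j)| \leq c$.

For (2), let $g$ act on $M = A^r$. A dual basis $\beta = (u_j,\alpha_j)$ defines a connection
\begin{equation*}
D_\beta : M \to M \otimes_A \Omega^1A, \qquad y \mapsto \sum_j u_j \otimes d\alpha_j(y)
\end{equation*}
The difference of two connections is $A$-linear, so it has a trace in $(\Omega^1A)_\natural$, which may be computed in any dual basis. Put $\omega(\beta,\beta') := \tr(D_\beta - D_{\beta'})$. Then
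\begin{equation} \label{cocycle}
\omega(\beta,\beta'') = \omega(\beta,\beta') + \omega(\beta',\beta'')
\end{equation}
Computing the trace in $\beta$, we find
\begin{equation*}
\omega(\beta,\beta') \, = \, \sum_{i,j} \alpha_i(u_j)\, d\alpha_j(u_i) \, - \, \sum_{i,j} \alpha_i(u_j')\, d\alpha_j'(u_i)
\end{equation*}
Suppose that $\beta$ and $\beta'$ are adapted to norms $\nu$ and $\nu'$ with $\nu \leq \nu' \leq \nu+1$. By \eqref{adapted}, we have $|\alpha_i(u_j)| + |\alpha_j(u_i)| \leq 2c$ and
\begin{equation*}
|\alpha_i(u_j')| + |\alpha_j'(u_i)| \, \leq \, 2c + \bigl(\nu(u_j') - \nu'(u_j')\bigr) + \bigl(\nu'(u_i) - \nu(u_i)\bigr) \, \leq \, 2c+1
\end{equation*}
Thus $\omega(\beta,\beta') \in \Lambda$ in this case.

Let $\nu$ be the norm on $A^r$ with all $n_i = 0$, and let $\nu^g := \nu \circ g^{-1}$. The basis $(e_i)$ gives a dual basis $\beta$ adapted to $\nu$, and the basis $(ge_i)$ gives a dual basis $\beta^g$ adapted to $\nu^g$. Computing the trace in $\beta^g$, we get $\omega(\beta,\beta^g) = \tr(g^{-1}dg)$. For $t \in \bZ$, consider the norm
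\begin{equation*}
\nu_t \, := \, \max(\nu,\ \nu^g + t)
\end{equation*}
Then $\nu_t \leq \nu_{t+1} \leq \nu_t + 1$. On nonzero vectors, $\nu - \nu^g$ is bounded in absolute value by the largest length of an entry of $g$ or $g^{-1}$. So for large $T$ we have $\nu_{-T} = \nu$ and $\nu_T = \nu^g + T$. By Proposition \ref{adapted_prop}, we can choose dual bases $\beta_t$ adapted to $\nu_t$, with $\beta_{-T} = \beta$ and $\beta_T = \beta^g$. By \eqref{cocycle},
\begin{equation*}
\tr(g^{-1}dg) \, = \, \sum_{t=-T}^{T-1} \omega(\beta_t,\beta_{t+1}) \, \in \, \Lambda \qedhere
\end{equation*}
\end{proof}

\begin{rem}
By Theorem \ref{chern_thm}, the periodic cyclic homology of a finitely generated quasi-free algebra is finite dimensional whenever it is spanned by Chern characters. This is not always the case: in characteristic zero, a once-punctured elliptic curve has $HP_1 \neq 0$ and $\ch_1 = 0$. On the other hand, Theorem \ref{residue_thm} shows that finite dimensionality passes in both directions between $A$ and $A_\cS$ when $\cS$ is finite. We do not know whether it holds for every finitely generated quasi-free algebra in characteristic zero.
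\end{rem}

\end{document}
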